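\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tD}{\widetilde{\partial}}

\begin{document}

\title{A short proof of the motivic Weyl character formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mihalcea and Su proved that Demazure--Lusztig operators calculate the Euler
characteristic of a line bundle on $G/B$ twisted by the motivic Chern class, or
by the Segre motivic class, of a Schubert cell. In the Segre case the answer is
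an Iwahori--Whittaker function. We derive both formulas directly from the
defining properties of motivic Chern classes and the localization theorem. The
first comes from summing over the two fixed points in a fibre of a
$\bbP^1$-bundle, and the second is the first conjugated by a scalar. The
recursions for motivic Chern and Segre classes, on which the original proof
rests, become corollaries.
\end{abstract}

\maketitle

\section{Introduction}

Let $X:=G/B$ be the flag manifold of a connected complex reductive group, let
$T\subset B$ be a maximal torus, and let $W$ be the Weyl group. A character
$\lambda$ of $T$ defines a line bundle $\calL_\lambda:=G\times^B\bbC_\lambda$.
Localization at the $T$-fixed points of $X$ produces Weyl's formula
\[
\chi(X,\calL_\lambda)=\sum_{w\in W}
\frac{e^{w\lambda}}{\prod_{\alpha>0}(1-e^{w\alpha})}.
\]
Mihalcea and Su \cite{MS} found analogues of this formula for each Schubert cell
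$X(w)^\circ:=BwB/B$. The purpose of this note is to show that these analogues
also follow from a few lines of localization.

The statement involves the motivic Chern class $MC_y(X(w)^\circ)\in K_T(X)[y]$,
recalled in \S\ref{sec:motivic}, and its Segre version
\[
MC'_y(X(w)^\circ):=\Lambda\cdot\frac{MC_y(X(w)^\circ)}{\lambda_y(T^*_X)},
\qquad\text{where}\quad \Lambda:=\prod_{\alpha>0}(1+ye^\alpha).
\]
For a simple root $\alpha_i$ with reflection $s_i$, the Demazure and
Demazure--Lusztig operators \cite{Dem,Lus,BBL} act on rational functions
$\varphi$ of the characters $e^\lambda$ and of $y$ by
\begin{equation}\label{E:ops}
\tD_i(\varphi):=(1+s_i)\Bigl(\frac{\varphi}{1-e^{\alpha_i}}\Bigr),\quad
\tT_i:=(1+ye^{\alpha_i})\tD_i-1,\quad
\tT_i^\vee:=\tD_i(1+ye^{\alpha_i})-1.
\end{equation}
In a product of operators, a function stands for multiplication by that
function. Given a reduced word $w=s_{i_1}\cdots s_{i_n}$, set
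$\tT_w:=\tT_{i_1}\cdots\tT_{i_n}$, and define $\tT^\vee_w$ and $\tD_w$ likewise.

\begin{thm}[{\cite[Theorem 1.1]{MS}}]\label{thm:main}
For every character $\lambda$ of $T$ and every $w\in W$:

\textup{(a)} $\chi\bigl(X,\calL_\lambda\otimes MC_y(X(w)^\circ)\bigr)
=\tT^\vee_w(e^\lambda)$;

\textup{(b)} $\chi\bigl(X,\calL_\lambda\otimes MC'_y(X(w)^\circ)\bigr)
=\tT_w(e^\lambda)$.
\end{thm}

By a theorem of Brubaker, Bump and Licata \cite{BBL}, for $\lambda$ antidominant
and $y=-q^{-1}$ the right side of (b) is an Iwahori--Whittaker function of the
Langlands dual group over a local field with residue field $\mathbb{F}_q$; see
\cite[\S 5.2]{MS}.

In \cite{MS}, part (a) is deduced by adjointness from a recursion for the classes
$MC_y(X(w)^\circ)$. Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS} proved that
recursion by pushing forward classes from Bott--Samelson resolutions with their
boundary divisors. Part (b) needs a second recursion, for the Segre classes. Its
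proof in \cite{MS} uses Grothendieck--Serre duality, the involution of the Hecke
algebra, a triangularity property of products in that algebra, and an
orthogonality relation coming from stable envelopes. The shortest route we can
assemble from later work goes through the left Demazure--Lusztig operators on
$K_T(X)[y]$ of Mihalcea, Naruse and Su \cite{MNS1}. These generate the classes
$MC_y(X(w)^\circ)$ and commute with $\calL_\lambda$ and $\lambda_y(T^*_X)$; see
\cite[\S 1]{MNS2} and \cite[\S 2.3]{SXZ}. This avoids duality, but one must still
prove the recursion of \cite{AMSS}, construct the left action, and transfer the
recursion to it.

Our proof uses none of these recursions, no operators on $K_T(X)$, and no Hecke
algebra relations. Consider the operation $Z\mapsto Z\times_{G/P_i}X$ on
varieties over $X$, where $P_i$ is a minimal parabolic subgroup. If $ws_i>w$, it
turns $X(w)^\circ$ into $X(ws_i)^\circ\sqcup X(w)^\circ$
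(Lemma \ref{lemma:cells}). It also replaces each fixed point by two, and
therefore acts on Euler characteristics by $\tT_i^\vee+1$
(Lemma \ref{lemma:key}). These two facts prove (a). Part (b) then follows from
the identity $\tT_i=\Lambda\,\tT_i^\vee\Lambda^{-1}$.

The ingredients have a history. The fibre product is the inductive step in the
construction of Bott--Samelson varieties \cite{Dem}, and it underlies the proof
in \cite{AMSS} as well. Fixed point calculations on these varieties are used for
elliptic and twisted motivic classes in \cite{RW,KW}. The idea that a
$\bbP^1$-fibration should act by $\tT_i+1$ on some invariant of varieties over
$X$ is proposed in the introduction to the arXiv version of \cite{BBL}. The
conjugation by $\Lambda$ is a scalar counterpart of the commutation with
$\lambda_y(T^*_X)$ just mentioned. The simplification here comes from running the
induction in the Grothendieck group of varieties, where no resolution or boundary
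divisor has to be tracked, and from allowing any rational function in place of
$e^\lambda$, which makes (b) an instance of (a).

\section{Preliminaries}

This section fixes notation and states the standard facts we use.

\subsection{Equivariant localization}
Let $R(T)$ be the representation ring of $T$ and let $\bbK$ be the fraction field
of $R(T)[y]$. The group $W$ acts on the field $\bbK$ by
$w(e^\lambda)=e^{w\lambda}$ and $w(y)=y$. For an equivariant vector bundle or a
representation $V$, put $\lambda_y(V):=\sum_k y^k[\wedge^kV]$. This class is
multiplicative in short exact sequences.

Call a $T$-variety $Z$ \emph{admissible} if it is smooth and projective and $Z^T$
is finite. For such $Z$ write $K_T(Z)_{loc}:=K_T(Z)\otimes_{R(T)}\bbK$.
Pull-backs, push-forwards and the Euler characteristic extend $\bbK$-linearly to
these rings.

\begin{thm}[\cite{Nie}; see also {\cite[\S\S 5.10--5.11]{CG}}]\label{thm:loc}
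If $Z$ is admissible, restriction to the fixed points is a ring isomorphism
$K_T(Z)_{loc}\to\prod_{z\in Z^T}\bbK$. The elements $\lambda_{-1}(T^*_zZ)$ are
nonzero, and for every $\kappa\in K_T(Z)_{loc}$,
\[
\chi(Z,\kappa)=\sum_{z\in Z^T}\frac{\kappa|_z}{\lambda_{-1}(T^*_zZ)}.
\]
\end{thm}

\subsection{Flag varieties}\label{ss:flag}
The positive roots are those of $B$. The variety $X$ is admissible, with fixed
points $e_v:=vB$ for $v\in W$. At $e_v$ the bundle $\calL_\lambda$ has weight
$v\lambda$, and the cotangent space has weights $v\alpha$ for $\alpha>0$. By
Theorem \ref{thm:loc} there is a ring homomorphism
$\calL:\bbK\to K_T(X)_{loc}$ defined by $\calL(\varphi)|_{e_v}=v(\varphi)$, and
it satisfies
\begin{equation}\label{E:L}
\calL(e^\lambda)=\calL_\lambda,\qquad \calL(\Lambda)=\lambda_y(T^*_X).
\end{equation}
In particular $\lambda_y(T^*_X)$ has inverse $\calL(\Lambda^{-1})$, so
$MC'_y(X(w)^\circ)$ is an element of $K_T(X)_{loc}$.

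Let $P_i\supset B$ be the minimal parabolic subgroup attached to $\alpha_i$. The
projection $p_i:X\to G/P_i$ is a Zariski locally trivial $\bbP^1$-bundle with
relative cotangent bundle $\calL_{\alpha_i}$. Its fibre through $e_v$ contains
exactly two fixed points, $e_v$ and $e_{vs_i}$. We need the following form of the
Bruhat decomposition \cite[II.13]{Jan}. If $ws_i>w$, then $p_i$ maps
$X(w)^\circ$ isomorphically onto $BwP_i/P_i$, and
\begin{equation}\label{E:bruhat}
p_i^{-1}(BwP_i/P_i)=X(ws_i)^\circ\sqcup X(w)^\circ,
\end{equation}
where the first cell is open in the union.

\section{Motivic Chern classes and Schubert cells}\label{sec:motivic}

The group $G_0^T(var/X)$ is generated by the isomorphism classes $[f:Z\to X]$ of
equivariant morphisms from quasi-projective $T$-varieties. We write $[Z]$ when
$f$ is understood. The relations are $[Z]=[U]+[Z\setminus U]$ for $U\subset Z$
open and invariant. The motivic Chern transformation is a group homomorphism
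\[
MC_y:G_0^T(var/X)\to K_T(X)[y];
\]
see \cite{BSY}, and \cite{FRW}, \cite[Theorem 4.2]{AMSS} for the equivariant
case. One puts $MC_y(X(w)^\circ):=MC_y[X(w)^\circ\hookrightarrow X]$. The
functoriality and normalization axioms which define $MC_y$ give
\begin{equation}\label{E:MC}
MC_y[f:Z\to X]=f_*\lambda_y(T^*_Z)\qquad\text{for $Z$ smooth and projective.}
\end{equation}
We use nothing about $MC_y$ except additivity and \eqref{E:MC}.

Fix a simple root $\alpha_i$. Given $f:Z\to X$, consider
\[
Z':=Z\times_{G/P_i}X=\{(z,x)\in Z\times X: p_i(f(z))=p_i(x)\},
\]
with the diagonal action of $T$ and the projections $\pi:Z'\to Z$ and
$f':Z'\to X$. The map $\pi$ is a $\bbP^1$-bundle, being a base change of $p_i$.
If $U\subset Z$ is open and invariant, then $U'=\pi^{-1}(U)$ is open in $Z'$ with
complement $(Z\setminus U)'$. Hence
\[
\Pi_i[f:Z\to X]:=[f':Z'\to X]
\]
defines an endomorphism $\Pi_i$ of the group $G_0^T(var/X)$.

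\begin{lemma}\label{lemma:cells}
If $ws_i>w$, then $[X(ws_i)^\circ]=(\Pi_i-1)[X(w)^\circ]$.
\end{lemma}

\begin{proof}
Let $Z=X(w)^\circ$. Since $p_i$ maps $Z$ isomorphically onto $BwP_i/P_i$, the
base change $f'$ maps $Z'$ isomorphically onto $p_i^{-1}(BwP_i/P_i)$. Now apply
\eqref{E:bruhat}.
\end{proof}

\section{Character formulas}

We now prove Theorem \ref{thm:main}, and then recover from it the recursions of
\cite{AMSS} and \cite{MS}.

\subsection{Euler characteristics}
To each $\xi\in G_0^T(var/X)$ attach the map
\[
E_\xi:\bbK\to\bbK,\qquad
E_\xi(\varphi):=\chi\bigl(X,\calL(\varphi)\otimes MC_y(\xi)\bigr).
\]
This expression is additive in $\xi$ and in $\varphi$. Let
$\calA\subset G_0^T(var/X)$ be the subgroup generated by the classes
$[Z\to X]$ with $Z$ admissible.

\begin{lemma}\label{lemma:key}
If $\xi\in\calA$, then $\Pi_i\xi\in\calA$ and
$E_{\Pi_i\xi}=E_\xi\circ(\tT_i^\vee+1)$.
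\end{lemma}

\begin{proof}
By additivity we may take $\xi=[f:Z\to X]$ with $Z$ admissible. For $z\in Z^T$
define $v_z\in W$ by $f(z)=e_{v_z}$, and set
$m_z:=\lambda_y(T^*_zZ)/\lambda_{-1}(T^*_zZ)$. By \eqref{E:MC}, the projection
formula and Theorem \ref{thm:loc},
\begin{equation}\label{E:sum}
E_{[Z]}(\varphi)=\chi\bigl(Z,f^*\calL(\varphi)\otimes\lambda_y(T^*_Z)\bigr)
=\sum_{z\in Z^T}m_z\,v_z(\varphi).
\end{equation}
The variety $Z'$ is smooth and projective, and its fixed points are the pairs
$(z,e_u)$ with $z\in Z^T$ and $u\in\{v_z,v_zs_i\}$. Thus $Z'$ is admissible. The
relative cotangent bundle of $\pi$ is $(f')^*\calL_{\alpha_i}$, so the cotangent
weights of $Z'$ at $(z,e_u)$ are those of $Z$ at $z$ together with $u\alpha_i$.
Formula \eqref{E:sum} for $Z'$ therefore reads
\[
E_{[Z']}(\varphi)
=\sum_{z\in Z^T}m_z\,(v_z+v_zs_i)
 \Bigl(\frac{1+ye^{\alpha_i}}{1-e^{\alpha_i}}\,\varphi\Bigr)
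=\sum_{z\in Z^T}m_z\,v_z\bigl((\tT_i^\vee+1)\varphi\bigr),
\]
where the second equality is the definition \eqref{E:ops}. By \eqref{E:sum}, the
last sum is $E_{[Z]}\bigl((\tT_i^\vee+1)\varphi\bigr)$.
\end{proof}

Theorem \ref{thm:main} is the case $\varphi=e^\lambda$ of the next statement.

\begin{thm}\label{thm:characters}
For every $\varphi\in\bbK$, every $w\in W$ and every reduced word for $w$,
\begin{align*}
\chi\bigl(X,\calL(\varphi)\otimes MC_y(X(w)^\circ)\bigr)&=\tT^\vee_w(\varphi),\\
\chi\bigl(X,\calL(\varphi)\otimes MC'_y(X(w)^\circ)\bigr)&=\tT_w(\varphi).
\end{align*}
In particular, $\tT^\vee_w$ and $\tT_w$ do not depend on the reduced word.
\end{thm}

\begin{proof}
We show by induction along the reduced word that $[X(w)^\circ]\in\calA$ and
$E_{[X(w)^\circ]}=\tT^\vee_w$. The cell $X(id)^\circ$ is the point $e_{id}$, so
this holds for $w=id$ by \eqref{E:sum}. If it holds for $w$ and $ws_i>w$, then
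Lemmas \ref{lemma:cells} and \ref{lemma:key} give $[X(ws_i)^\circ]\in\calA$ and
\[
E_{[X(ws_i)^\circ]}=\tT^\vee_w(\tT^\vee_i+1)-\tT^\vee_w=\tT^\vee_w\tT^\vee_i.
\]
This proves the first formula.

Since $s_i$ permutes the positive roots other than $\alpha_i$, the function
$\Lambda_i:=\Lambda/(1+ye^{\alpha_i})$ is $s_i$-invariant, and so it commutes
with $\tD_i$. Hence
\[
\Lambda\,\tT^\vee_i\Lambda^{-1}=\Lambda\,\tD_i\,\Lambda_i^{-1}-1
=(1+ye^{\alpha_i})\tD_i-1=\tT_i.
\]
By \eqref{E:L} and the first formula, applied to $\Lambda^{-1}\varphi$,
\begin{align*}
\chi\bigl(X,\calL(\varphi)\otimes MC'_y(X(w)^\circ)\bigr)
&=\Lambda\cdot\chi\bigl(X,\calL(\Lambda^{-1}\varphi)\otimes
  MC_y(X(w)^\circ)\bigr)\\
&=\Lambda\,\tT^\vee_w(\Lambda^{-1}\varphi)=\tT_w(\varphi).\qedhere
\end{align*}
\end{proof}

\begin{rem}
Next to (a) and (b), \cite[Theorem 5.1]{MS} records Demazure's classical formula
$\chi(X,\calL_\lambda\otimes\calO_{X(w)})=\tD_w(e^\lambda)$, where $X(w)$ is the
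closure of $X(w)^\circ$. Its usual proof is the case $y=0$ of the calculation
above. Indeed, applying $Z\mapsto Z'$ to the point $e_{id}$ along a reduced word
for $w$ yields the Bott--Samelson variety $\theta:Z\to X$, and
Lemma \ref{lemma:key} gives an equality of polynomials in $y$,
\[
\chi\bigl(Z,\theta^*\calL_\lambda\otimes\lambda_y(T^*_Z)\bigr)
=(\tT^\vee_{i_1}+1)\cdots(\tT^\vee_{i_n}+1)(e^\lambda).
\]
At $y=0$ this says $\chi(Z,\theta^*\calL_\lambda)=\tD_w(e^\lambda)$. One concludes
by the projection formula and the theorem that $\theta_*\calO_Z=\calO_{X(w)}$ and
$R^j\theta_*\calO_Z=0$ for $j>0$ \cite[\S\S 3.3--3.4]{BK}. We claim no
simplification of this last theorem, which plays no part in
Theorem \ref{thm:main}.
\end{rem}

\subsection{Recursions for the motivic classes}
Knowing the Euler characteristics for all $\varphi$ amounts to knowing the
classes themselves. Define operators on $K_T(X)_{loc}$ by
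\[
\partial_i:=p_i^*(p_i)_*,\qquad
\calT_i:=(1+y\calL_{\alpha_i})\partial_i-1,\qquad
\calT_i^\vee:=\partial_i(1+y\calL_{\alpha_i})-1.
\]
Base change and Theorem \ref{thm:loc}, applied to the fibre of $p_i$ through
$e_v$, give
\begin{equation}\label{E:compat}
\bigl(\partial_i\calL(\varphi)\bigr)|_{e_v}
=\frac{v(\varphi)}{1-e^{v\alpha_i}}+\frac{vs_i(\varphi)}{1-e^{-v\alpha_i}},
\qquad\text{that is,}\qquad
\partial_i\calL(\varphi)=\calL(\tD_i\varphi).
\end{equation}
The case $v=id$ shows that \eqref{E:ops} agrees with the geometric definition
$\tD_i(e^\lambda)=(\partial_i\calL_\lambda)|_{e_{id}}$ used in \cite{MS}.

\begin{cor}[\cite{AMSS,MS}]
If $ws_i>w$, then
\[
MC_y(X(ws_i)^\circ)=\calT_i\bigl(MC_y(X(w)^\circ)\bigr),\qquad
MC'_y(X(ws_i)^\circ)=\calT^\vee_i\bigl(MC'_y(X(w)^\circ)\bigr).
\]
\end{cor}

\begin{proof}
For $\kappa\in K_T(X)_{loc}$ put
\[
F_\kappa(\varphi):=\chi(X,\calL(\varphi)\otimes\kappa)
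=\sum_{v\in W}\frac{\kappa|_{e_v}}{\lambda_{-1}(T^*_{e_v}X)}\,v(\varphi).
\]
Distinct automorphisms of the field $\bbK$ are linearly independent over $\bbK$,
so $F_\kappa$ determines $\kappa$. By the projection formula,
$\chi(X,a\otimes\partial_ib)=\chi(G/P_i,(p_i)_*a\otimes(p_i)_*b)$ is symmetric in
$a$ and $b$. Together with \eqref{E:L} and \eqref{E:compat}, this gives
$F_{\calT_i\kappa}=F_\kappa\circ\tT_i^\vee$ and
$F_{\calT^\vee_i\kappa}=F_\kappa\circ\tT_i$. By Theorem \ref{thm:characters},
both sides of the first identity have $F=\tT^\vee_w\tT^\vee_i$, and both sides of
the second have $F=\tT_w\tT_i$.
\end{proof}

\begin{thebibliography}{AMSS24}

\bibitem[AMSS24]{AMSS}
P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann and C.~Su,
\emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications
to Casselman's problem}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{57} (2024);
arXiv:1902.10101.

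\bibitem[BSY10]{BSY}
J.-P. Brasselet, J.~Sch\"urmann and S.~Yokura,
\emph{Hirzebruch classes and motivic Chern classes for singular spaces},
J. Topol. Anal. \textbf{2} (2010), 1--55.

\bibitem[BK05]{BK}
M.~Brion and S.~Kumar,
\emph{Frobenius splitting methods in geometry and representation theory},
Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BBL15]{BBL}
B.~Brubaker, D.~Bump and A.~Licata,
\emph{Whittaker functions and Demazure operators},
J. Number Theory \textbf{146} (2015), 41--68; arXiv:1111.4230.

\bibitem[CG97]{CG}
N.~Chriss and V.~Ginzburg,
\emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Dem74]{Dem}
M.~Demazure,
\emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{7} (1974), 53--88.

\bibitem[FRW21]{FRW}
L.~M. Feh\'er, R.~Rim\'anyi and A.~Weber,
\emph{Motivic Chern classes and K-theoretic stable envelopes},
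Proc. Lond. Math. Soc. (3) \textbf{122} (2021), 153--189.

\bibitem[Jan03]{Jan}
J.~C. Jantzen,
\emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KW23]{KW}
J.~Koncki and A.~Weber,
\emph{Hecke algebra action on twisted motivic Chern classes and K-theoretic
stable envelopes}, arXiv:2301.12746.

\bibitem[Lus85]{Lus}
G.~Lusztig,
\emph{Equivariant K-theory and representations of Hecke algebras},
Proc. Amer. Math. Soc. \textbf{94} (1985), 337--342.

\bibitem[MNS22]{MNS1}
L.~C. Mihalcea, H.~Naruse and C.~Su,
\emph{Left Demazure--Lusztig operators on equivariant (quantum) cohomology and
K-theory}, Int. Math. Res. Not. IMRN (2022); arXiv:2008.12670.

\bibitem[MNS26]{MNS2}
L.~C. Mihalcea, H.~Naruse and C.~Su,
\emph{Chevalley formulae for motivic Chern classes of Schubert cells and for
stable envelopes}, Algebra Number Theory \textbf{20} (2026), no.~3;
arXiv:2312.17200.

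\bibitem[MS22]{MS}
L.~C. Mihalcea and C.~Su,
\emph{Whittaker functions from motivic Chern classes}, with an appendix joint
with D.~Anderson, Transform. Groups \textbf{27} (2022); arXiv:1910.14065.

\bibitem[Nie74]{Nie}
H.~A. Nielsen,
\emph{Diagonalizably linearized coherent sheaves},
Bull. Soc. Math. France \textbf{102} (1974), 85--97.

\bibitem[RW20]{RW}
R.~Rim\'anyi and A.~Weber,
\emph{Elliptic classes of Schubert varieties via Bott--Samelson resolution},
J. Topol. \textbf{13} (2020); arXiv:1904.10852.

\bibitem[SXZ26]{SXZ}
C.~Su, R.~Xiong and C.~Zhong,
\emph{Motivic Chern classes of open projected Richardson varieties and of affine
Schubert cells}, arXiv:2603.07269.

\end{thebibliography}
\end{document}
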